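\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\cM{\mathscr{M}}
\newcommand\fD{\mathfrak{D}}
\newcommand\wrt{\,\mathrm{d}}

\begin{document}

\title[Maximal operators on Gromov hyperbolic spaces]
{A short proof of the sharp $L^p$ bounds \\ for the Hardy--Littlewood maximal operator \\ on Gromov hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a Gromov hyperbolic length space with a locally doubling measure, in which the volume of balls of radius $r\geq 1$ lies between constant multiples of $a^r$ and $b^r$, with $1<a\leq b<a^2$. Chalmoukis, Meda and Santagati proved that the centred Hardy--Littlewood maximal operator on $X$ is of weak type $(\tau,\tau)$, where $\tau=\log_ab$, and therefore bounded on $L^p(X)$ for $p>\tau$. We give a short proof of their theorem. One application of the Cauchy--Schwarz inequality, with a weight built from two Gromov products, reduces the endpoint estimate to the summation of geometric series. Neither an approximation of $X$ by graphs nor the Naor--Tao method is needed.
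\end{abstract}

\maketitle

\section{Introduction} \label{s: intro}

The aim of this note is to give an elementary proof of a theorem of N.~Chalmoukis, S.~Meda and F.~Santagati \cite{ChMS} on the centred Hardy--Littlewood maximal operator on Gromov hyperbolic spaces. The theorem, endpoint included, is Theorem~\ref{t: main} below. We deduce it from a pointwise bound for the averages over large balls by an explicit square function.

Let $(X,d)$ be a metric space, write $B_r(x)$ for its open balls, and let $\mu$ be a Borel measure which is positive and finite on each of them. The centred maximal function of a measurable function $f$ is
$$
\cM f(x) := \sup_{r>0}\, \frac{1}{\mu(B_r(x))} \int_{B_r(x)} |f| \wrt\mu .
$$
Restricting the supremum to $r\leq 1$ and to $r>1$ gives the local part $\cM_0$ and the global part $\cM_\infty$ of $\cM$. When $\mu$ is locally doubling, the classical covering argument takes care of $\cM_0$. That argument does not apply to $\cM_\infty$ if the volume grows exponentially.

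The weak type $(1,1)$ estimate was nevertheless established by J.-O.~Str\"omberg \cite{Str} on symmetric spaces of the noncompact type, and by J.-Ph.~Anker, E.~Damek and C.~Yacoub \cite{ADY} on Damek--Ricci spaces. On homogeneous trees it follows from work of R.~Rochberg and M.~Taibleson \cite{RT}, and further proofs are in \cite{CMS, NT}. The proof of A.~Naor and T.~Tao \cite{NT} first bounds the number of pairs in a product set $E\times F$ that lie at a given distance, and then decomposes $f$ into level sets, one radius at a time. K.~Fujiwara and A.~Nevo \cite{FN} extended this method to non-elementary hyperbolic groups.

If the rate of growth varies over the space, then the range of $p$ may shrink. On trees with valences between $a+1$ and $b+1$, where $2\leq a\leq b\leq a^2$, the threshold is $\log_ab$ \cite{LMSV}; see \cite{MPSV} for a similar phenomenon on surfaces. Following \cite{ChMS}, we say that $\mu$ has \emph{$(a,b)$-pinched exponential growth at infinity} if, for some positive constants $c_0$ and $C_0$,
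\begin{equation} \label{f: growth}
c_0\, a^r \leq \mu\big(B_r(x)\big) \leq C_0\, b^r
\qquad \forall x\in X \quad \forall r\geq 1 .
\end{equation}
Throughout, $\tau := \log_ab$.

\begin{theorem}[{\cite[Theorem~1.1]{ChMS}}] \label{t: main}
Let $1<a\leq b<a^2$ and $\delta\geq 0$. Let $(X,d)$ be a $\delta$-hyperbolic length space, and let $\mu$ be a locally doubling Borel measure on $X$ satisfying \eqref{f: growth}. Then $\cM$ is of weak type $(\tau,\tau)$, and it is bounded on $L^p(X)$ whenever $\tau<p\leq\infty$.
\end{theorem}

In \cite{ChMS} the space is also assumed to be complete, which we shall not need. As explained there, examples from \cite{LMSV, MPSV} show that $\tau$ cannot be lowered, and that $\cM$ may be unbounded on $L^p(X)$ for all finite $p$ when $b>a^2$.

The only earlier proof of Theorem~\ref{t: main} known to us is the original one. It approximates $X$, up to an additive error in the distance, by a special graph, called a spider's web; this is a long construction that relies on the Morse lemma. It then describes the geodesics of that graph, runs the Naor--Tao method on it, and transfers the estimate back to $X$.

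We work in $X$ itself. We fix a point $o$ and a number $\theta$ slightly larger than $1$, and consider the weight
$$
w(x,y) := a^{\lfloor (y,o)_x\rfloor}\, \theta^{\lfloor (x,o)_y\rfloor},
$$
whose exponents are the integer parts of two Gromov products. Let $\fD$ be a maximal $2$-separated subset of $X$, and let $F(z)$ be the integral of $|f|$ over $B_2(z)$. The proof consists of three observations:
\begin{enumerate}
\item[(i)] the sum of $w(x,\cdot)^2$ over $\fD\cap B_r(x)$ is at most $C a^{2r}$, so that, by the Cauchy--Schwarz inequality,
$$
\cM_\infty f(x)^2 \leq C \sum_{z\in\fD} \frac{F(z)^2}{w(x,z)^2};
$$
\item[(ii)] the functions $w(\cdot,z)^{-2}$ are in weak $L^{\tau/2}$, uniformly in $z$;
\item[(iii)] weak $L^{\tau/2}$ estimates can be added, because $\tau/2<1$.
\end{enumerate}

Several ingredients are borrowed. Observation (iii) is a known lemma, due to N.~Kalton \cite{Ka} and to E.M.~Stein, M.~Taibleson and G.~Weiss \cite{STW}; see also \cite{V} for the case $\tau=1$. To prove (i) and (ii), we sort pairs of points by how far one moves towards $o$, and then away from $o$, in going from one to the other. This is standard on trees, and it underlies the counting in \cite[Lemma~5.1]{NT} and \cite[Section~4]{ChMS}. T.~Rana \cite{Ra} combines such a decomposition with H\"older's inequality to prove weighted estimates on real hyperbolic spaces. The passage from $f$ to $F$ is as in \cite[Section~6]{ChMS}. Our contribution is the weight $w$ and the pointwise bound in (i), which we have not met elsewhere. Apart from textbook measure theory, the proof quotes only the basic covering lemma and the Marcinkiewicz interpolation theorem.

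Section~\ref{s: background} collects the definitions and proves (iii). Section~\ref{s: weight} contains the two estimates for $w$, and Section~\ref{s: global} applies them to $\cM_\infty$. The proof of Theorem~\ref{t: main} is completed in Section~\ref{s: main}.

The hypotheses of Theorem~\ref{t: main} are in force from now on; in particular, $b=a^\tau$ and $1\leq\tau<2$. The letter $C$ stands for a constant, not always the same, which depends only on $a$, $b$, $c_0$, $C_0$ and $\delta$.

\section{Background and preliminary results} \label{s: background}

\subsection{The local doubling property}
That $\mu$ is \emph{locally doubling} means that to each $s>0$ there corresponds a constant $L_s$ with
$$
\mu\big(B_{2r}(x)\big) \leq L_s\, \mu\big(B_r(x)\big)
\qquad \forall x\in X \quad \forall r\in(0,s].
$$
Together with \eqref{f: growth}, this ensures that all balls have positive and finite measure. Both $\mu(B_r(x))$ and $\int_{B_r(x)}|f|\wrt\mu$ are lower semicontinuous in $x$ and left continuous in $r$. Hence rational radii suffice in the definitions of $\cM_0f$ and $\cM_\infty f$, and these are Borel functions.

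\subsection{Gromov hyperbolicity}
The \emph{Gromov product} is
$$
(y,z)_x := \tfrac12\, \big(d(x,y)+d(x,z)-d(y,z)\big).
$$
In every metric space
\begin{equation} \label{f: product}
0\leq (y,z)_x\leq d(x,z)
\qquad\text{and}\qquad
(y,z)_x+(x,z)_y = d(x,y).
\end{equation}
As in \cite{ChMS}, the space $X$ is called \emph{$\delta$-hyperbolic} if
\begin{equation} \label{f: hyperbolic}
(v,y)_x \geq \min\big((v,z)_x,(y,z)_x\big)-\delta
\qquad \forall v,x,y,z\in X .
\end{equation}
It is a \emph{length space} if $d(x,y)$ is always the infimum of the lengths of the paths from $x$ to $y$.

\subsection{Separated sets}
Fix a subset $\fD$ of $X$ whose points have mutual distances at least $2$, and which is maximal with this property. As $z$ runs over $\fD$, the balls $B_2(z)$ cover $X$, while the balls $B_1(z)$ are disjoint and have measure at least $c_0a$. Consequently
\begin{equation} \label{f: count}
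\sharp\big(\fD\cap B_r(x)\big) \leq \frac{\mu\big(B_{r+1}(x)\big)}{c_0\,a} \leq C\, b^r
\qquad \forall x\in X\quad\forall r>0 .
\end{equation}
In particular, $\fD$ is countable.

\subsection{Adding weak type estimates}
We need the lemma of \cite{Ka, STW} in the following form, and we recall its proof.

\begin{lemma} \label{l: sum}
Let $\{g_i\}$ be a countable family of nonnegative measurable functions, and let $A_i$ be numbers such that $\mu(\{g_i>s\})\leq A_i\,s^{-\tau}$ for all $s>0$. Then $G:=\big(\sum_i g_i^2\big)^{1/2}$ satisfies
$$
\mu\big(\{G>\lambda\}\big) \leq \frac{2}{2-\tau}\, \lambda^{-\tau} \sum_i A_i
\qquad\forall\lambda>0 .
$$
\end{lemma}

\begin{proof}
Wherever $G>\lambda$ we have $\sum_i\min(g_i,\lambda)^2\geq\lambda^2$, since either some term equals $\lambda^2$ or the sum equals $G^2$. Therefore
\begin{align*}
\lambda^2\, \mu\big(\{G>\lambda\}\big)
&\leq \sum_i \int_X \min(g_i,\lambda)^2 \wrt\mu
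 = \sum_i \int_0^\lambda 2s\, \mu\big(\{g_i>s\}\big) \wrt s \\
&\leq \sum_i A_i \int_0^\lambda 2s^{1-\tau}\wrt s .
\end{align*}
As $\tau<2$, the last integral equals $2\lambda^{2-\tau}/(2-\tau)$.
\end{proof}

\section{A weight built from Gromov products} \label{s: weight}

Fix a point $o$ in $X$. For $x$ in $X$ and nonnegative integers $j$ and $k$, set
$$
Q_{j,k}(x) := \big\{y\in X: \lfloor (y,o)_x\rfloor = j,\ \lfloor (x,o)_y\rfloor = k\big\}.
$$
In a tree with root $o$, this is the set of vertices $y$ such that the geodesic from $x$ to $y$ takes $j$ steps towards the root and then $k$ steps away from it. For each $x$, the sets $Q_{j,k}(x)$ form a Borel partition of $X$. By definition,
\begin{equation} \label{f: symmetry}
y\in Q_{j,k}(x) \iff x\in Q_{k,j}(y),
\end{equation}
and the identity in \eqref{f: product} gives
\begin{equation} \label{f: distance}
j+k\leq d(x,y)<j+k+2 \qquad \forall y\in Q_{j,k}(x).
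\end{equation}
Hyperbolicity and the length structure enter only through the next lemma.

\begin{lemma} \label{l: ball}
The set $Q_{j,k}(x)$ is contained in a ball of radius $k+2\delta+3$.
\end{lemma}

\begin{proof}
We may assume that $Q_{j,k}(x)$ is nonempty. Then $j\leq d(x,o)$, by \eqref{f: product}. Take a path from $x$ to $o$ of length at most $d(x,o)+1$, and a point $v$ on it with $d(x,v)=j$. Then $d(v,o)\leq d(x,o)+1-j$, that is, $(v,o)_x\geq j-\frac12$.

If $y$ is in $Q_{j,k}(x)$, then $(y,o)_x\geq j$, and \eqref{f: hyperbolic} yields $(v,y)_x\geq j-\frac12-\delta$. Hence, by \eqref{f: distance},
$$
d(v,y) = j+d(x,y)-2\,(v,y)_x \leq d(x,y)-j+2\delta+1 < k+2\delta+3 .
$$
Since $v$ does not depend on $y$, the lemma follows.
\end{proof}

Set $\theta:=(a^2/b)^{1/4}$. The assumption $b<a^2$ gives
\begin{equation} \label{f: theta}
\theta>1 \qquad\text{and}\qquad \theta^2\, b<a^2 .
\end{equation}
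The weight announced in the introduction is
$$
w(x,y) := a^j\,\theta^k \qquad\text{if } y\in Q_{j,k}(x).
$$

\begin{proposition} \label{p: weight}
The weight $w$ has the following properties:
\begin{enumerate}
\item[(i)] for all $x$ in $X$ and $r>0$,
$$
\sum_{z\in\fD\cap B_r(x)} w(x,z)^2 \leq C\, a^{2r};
$$
\item[(ii)] for all $z$ in $X$ and $t\geq 0$,
$$
\mu\big(\{x\in X: w(x,z)<t\}\big) \leq C\, t^\tau .
$$
\end{enumerate}
\end{proposition}

\begin{proof}
In both parts we sum first over $j$. Each of these inner sums is a finite geometric sum, which is either empty or at most $C$ times its largest term.

We begin with (i). By Lemma~\ref{l: ball} and \eqref{f: count}, the set $Q_{j,k}(x)$ contains at most $C\,b^k$ points of $\fD$. By \eqref{f: distance}, it meets $B_r(x)$ only if $j<r-k$. So the sum in (i) is at most
$$
C\sum_{k=0}^\infty \theta^{2k}\, b^k \sum_{0\leq j<r-k} a^{2j}
\leq C\, a^{2r} \sum_{k=0}^\infty \Big(\frac{\theta^2\, b}{a^2}\Big)^k .
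$$

We turn to (ii). By \eqref{f: symmetry}, the set in question is the union of the sets $Q_{k,j}(z)$ for which $a^j\theta^k<t$. By Lemma~\ref{l: ball} and \eqref{f: growth}, $\mu(Q_{k,j}(z))\leq C\,b^j = C\,a^{\tau j}$. So the measure of the union is at most
$$
C\sum_{k=0}^\infty\ \sum_{j\geq 0:\ a^j<t\,\theta^{-k}} a^{\tau j}
\leq C\, t^\tau \sum_{k=0}^\infty \theta^{-\tau k}.
$$
Both series in $k$ converge, by \eqref{f: theta}.
\end{proof}

\section{The endpoint bound for $\cM_\infty$} \label{s: global}

\begin{theorem} \label{t: global}
The operator $\cM_\infty$ is of weak type $(\tau,\tau)$.
\end{theorem}

\begin{proof}
Given $f$ in $L^\tau(X)$, define, for $z$ in $\fD$ and $x$ in $X$,
$$
F(z) := \int_{B_2(z)} |f|\wrt\mu,
\qquad
g_z(x) := \frac{F(z)}{w(x,z)},
\qquad
G := \Big(\sum_{z\in\fD} g_z^2\Big)^{1/2}.
$$
H\"older's inequality, \eqref{f: growth} and \eqref{f: count} show that
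\begin{equation} \label{f: F}
\sum_{z\in\fD} F(z)^\tau
\leq (C_0\,b^2)^{\tau-1} \int_X |f(y)|^\tau\ \sharp\big(\fD\cap B_2(y)\big) \wrt\mu(y)
\leq C\, \|f\|_\tau^\tau .
\end{equation}

Let $r>1$. The balls $B_2(z)$ with $z$ in $\fD\cap B_{r+2}(x)$ cover $B_r(x)$. By the Cauchy--Schwarz inequality and Proposition~\ref{p: weight}~(i),
$$
\int_{B_r(x)} |f|\wrt\mu
\leq \sum_{z\in\fD\cap B_{r+2}(x)} w(x,z)\, g_z(x)
\leq C\, a^r\, G(x).
$$
Since $\mu(B_r(x))\geq c_0\,a^r$ and $G$ does not depend on $r$,
\begin{equation} \label{f: pointwise}
\cM_\infty f\leq C\, G .
\end{equation}

By Proposition~\ref{p: weight}~(ii), for every $s>0$,
$$
\mu\big(\{g_z>s\}\big) = \mu\big(\{x: w(x,z)<F(z)/s\}\big) \leq C\, F(z)^\tau\, s^{-\tau}.
$$
Lemma~\ref{l: sum} and \eqref{f: F} now give
\begin{equation} \label{f: G}
\mu\big(\{G>\lambda\}\big)
\leq C\,\lambda^{-\tau} \sum_{z\in\fD} F(z)^\tau
\leq C\,\lambda^{-\tau}\, \|f\|_\tau^\tau
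\qquad\forall\lambda>0 .
\end{equation}
In view of \eqref{f: pointwise}, this proves the theorem.
\end{proof}

\section{The main result and its consequences} \label{s: main}

It remains to treat $\cM_0$, for which the argument is classical. It uses the basic covering lemma \cite[Theorem~1.2]{He}: in a metric space, any family of balls with uniformly bounded radii has a disjoint subfamily $\mathscr G$ such that the union of the family is covered by the balls $5B$, with $B$ in $\mathscr G$. Here $5B$ is concentric with $B$ and has five times its radius.

\begin{proposition} \label{p: local}
The operator $\cM_0$ is of weak type $(\tau,\tau)$.
\end{proposition}

\begin{proof}
Let $f$ be in $L^\tau(X)$ and $\lambda>0$. By H\"older's inequality, each point of $\{\cM_0f>\lambda\}$ is the centre of a ball $B$ of radius at most $1$ such that $\lambda^\tau\mu(B)<\int_B|f|^\tau\wrt\mu$. Extract $\mathscr G$ from these balls. It is countable, because its members are disjoint and the integrable function $|f|^\tau$ has positive integral over each of them. Doubling three times, we obtain
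\[
\mu\big(\{\cM_0f>\lambda\}\big)
\leq \sum_{B\in\mathscr G}\mu(5B)
\leq L_4^3 \sum_{B\in\mathscr G}\mu(B)
\leq L_4^3\, \lambda^{-\tau}\, \|f\|_\tau^\tau . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: main}]
Since $\cM f=\max(\cM_0f,\cM_\infty f)$, Theorem~\ref{t: global} and Proposition~\ref{p: local} show that $\cM$ is of weak type $(\tau,\tau)$. Moreover, $\cM$ is sublinear and bounded on $L^\infty(X)$. By the Marcinkiewicz interpolation theorem \cite[Theorem~1.3.2]{Gra}, an operator with these three properties is bounded on $L^p(X)$ for $\tau<p<\infty$.
\end{proof}

\begin{remark}
The applications given in \cite{ChMS} follow as they do there. For instance, let $X$ be a Cartan--Hadamard manifold of dimension $n\geq2$ with sectional curvatures in $[-B^2,-A^2]$, where $0<A\leq B<2A$. The hypotheses of Theorem~\ref{t: main} hold with $a=\mathrm{e}^{(n-1)A}$ and $b=\mathrm{e}^{(n-1)B}$, so $\cM$ is of weak type $(B/A,B/A)$.
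\end{remark}

\begin{remark}
The length structure served only to find the point $v$ in Lemma~\ref{l: ball}. In a connected graph, $v$ may be taken to be a vertex of a shortest path from $x$ to $o$. Thus the proof also applies directly to the vertex set of any connected $\delta$-hyperbolic graph, in particular of any tree, whose counting measure satisfies \eqref{f: growth}.
\end{remark}

\begin{remark}
The proof also gives a vector valued endpoint estimate for $\cM_\infty$. Suppose that $f=\big(\sum_n|f_n|^2\big)^{1/2}$ is in $L^\tau(X)$, and associate $F_n$ to $f_n$ as $F$ is associated to $f$. Minkowski's inequality gives $\sum_nF_n(z)^2\leq F(z)^2$. Applying \eqref{f: pointwise} to each $f_n$, we find that $\sum_n(\cM_\infty f_n)^2\leq C\,G^2$. Hence, by \eqref{f: G},
$$
\mu\Big(\Big\{\sum_n(\cM_\infty f_n)^2>\lambda^2\Big\}\Big)
\leq C\,\lambda^{-\tau}\,\|f\|_\tau^\tau
\qquad\forall\lambda>0 .
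$$
\end{remark}

\end{document}
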